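\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rt}{\tilde{r}}

\begin{document}

\title{Exact hydrodynamic equation and quantum pressure for a strongly correlated cold Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a hydrodynamic equation, including its quantum pressure term, rigorously from the many-body Schr\"{o}dinger equation of a strongly correlated Bose gas at fixed density. The gas is one-dimensional. Its strong two- and three-body forces have a zero-energy ground state of Jastrow form, and weak short range, long range and external potentials are added. Local equilibrium is assumed only initially. We prove that it persists for as long as the flow is smooth, and that the density and momentum follow the hydrodynamic equation with an error of order $N^{-1/2}$. No ergodic hypothesis, integrability, diluteness or mean field scaling of the strong forces is used. The local chemical potential enters as predicted by the general hydrodynamic approach. The quantum pressure does not: its energy is multiplied by $1/S(n)^{2}$, where $S(n)$ is the long-wave structure factor at the local density. This factor exceeds one for every gas of the class and can be arbitrarily large.
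\end{abstract}

\maketitle

\section{Introduction}

On large scales a cold Bose gas is commonly described by one complex amplitude $A$, whose modulus and phase give the density and the velocity. Pergamenshchik \cite{Perg} proposed a general route from the many-body problem to the hydrodynamic equation (HE) for $A$. A fast mode, taken to be stationary at the local density, is separated from the slow mode $A$ and integrated out. For local ground states, in one dimension and in units $\hbar=2m=1$, the result is
\begin{equation}
iA_{t}=-A_{xx}+\left[(n\varepsilon)'+V+U*n\right]A,\qquad n=|A|^{2}. \label{old}
\end{equation}
Here $\varepsilon(n)$ is the energy per atom of the homogeneous gas, $V$ is an external potential and $U$ is a long range potential. The gradient term, which contains the quantum pressure, is that of free atoms. The same term is used in effective equations for the Lieb--Liniger gas \cite{LLGPE}. There are three reasons to return to this equation.

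First, its derivation postulates local stationarity at all times. The Schr\"{o}dinger evolution has no dissipation, so one has to show that the flow does not excite the fast mode.

Second, the status of the quantum pressure is unclear. Equations of this type give wrong interference patterns at strong coupling \cite{GW}, and Ref.~\cite{Perg} leaves this difficulty open. There the term comes from a factorization of the density matrix to first order in the density variation, although its energy is of second order.

Third, the existing theorems do not settle the matter. Cubic Schr\"{o}dinger equations have been derived in dilute or mean field limits \cite{GP}, where almost all atoms share one orbital. The Euler equations have been derived by combining such limits with a semiclassical one \cite{Euler}, and for fermions at fixed density under unproved assumptions that include ergodicity \cite{NY}. In an Euler limit the quantum pressure drops out.

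In this paper we derive the HE, with the quantum pressure present at leading order, for a class of strongly correlated gases at fixed density. Local equilibrium is proved to persist. The resulting equation differs from (\ref{old}) even for arbitrarily smooth profiles, because the quantum pressure depends on the local correlations. To our knowledge this is the first derivation from the many-body dynamics of such a density dependent quantum pressure. The price is generality: we work in one dimension, the local states are moving ground states, and the strong forces are tuned so that their ground state energy vanishes at every density.

Hamiltonians of this kind are well known \cite{Kane,parent}. In imaginary time they generate a classical diffusion, whose equilibrium fluctuations and hydrodynamic limit are classical subjects \cite{Spohn,GPV}. The correspondence gives the quadratic spectrum of small oscillations \cite{Henley}, but it does not control a nonlinear flow in real time. Energy functionals of the type found below also occur in generalized Schr\"{o}dinger bridge problems \cite{Leger}.

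In Sec.~II we define the gas and state the HE and the theorem. In Sec.~III we separate the slow mode from the total wave function, and in Sec.~IV we prove the theorem. Section V discusses the quantum pressure and gives an example. Three estimates are proved in the appendices.

\section{From the many-body problem to the slow mode}

\subsection{The system}

Consider $N-1$ impenetrable bosons between walls at $x_{0}=0$ and $x_{N}=N\bar{R}$. By symmetry it is enough to consider $x_{0}<x_{1}<\dots<x_{N}$. The $N$ gaps $r_{j}=x_{j}-x_{j-1}$ exceed a hard core diameter $a\geq0$, and $\bar{R}>a$ is fixed.

Let $u$ be a smooth, convex, nonincreasing function on $(a,\infty)$, bounded together with each derivative on $[a+1,\infty)$. We assume that $u(r)-u_{0}(r-a)^{-\beta}$ is smooth up to $r=a$ for some $u_{0},\beta>0$. The strong part of the Hamiltonian is
\begin{equation}
H_{0}=\sum_{j=1}^{N-1}\left[-\frac{\partial^{2}}{\partial x_{j}^{2}}+\frac{[u'(r_{j})-u'(r_{j+1})]^{2}}{4}-\frac{u''(r_{j})+u''(r_{j+1})}{2}\right]. \label{H0}
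\end{equation}
It contains two- and three-body forces that do not depend on $N$. With
\begin{equation}
\Psi_{0}=\prod_{j=1}^{N}e^{-u(r_{j})/2}
\end{equation}
one has $\langle\Psi,H_{0}\Psi\rangle=\sum_{j}\int|\partial_{x_{j}}(\Psi/\Psi_{0})|^{2}\Psi_{0}^{2}$. Thus $\Psi_{0}$ is the ground state and has zero energy. If $a>0$ and $u=0$ for $r\geq2a$, the forces have finite range and $\Psi_{0}$ is the usual Jastrow product over all pairs.

The quantum pressure of a profile that varies over the whole system is of order $N^{-2}$ per atom. All terms of (\ref{old}) are comparable when the other potentials have this order too. We therefore put $q_{j}=x_{j}/N$ and take $H=H_{0}+N^{-2}\cW$, with
\begin{equation}
\cW=\sum_{j}W(r_{j})+\cV(q),\qquad \cV=\sum_{j}V(q_{j})+\frac{1}{2N}\sum_{i,j}U(q_{i}-q_{j}).
\end{equation}
The real functions $W,V,U$ are smooth and bounded together with each derivative, and $U$ is even. Their signs are arbitrary. The slow time $t$ is the microscopic time divided by $N^{2}$, so that
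\begin{equation}
i\partial_{t}\Psi=\cH\Psi,\qquad\cH=N^{2}H_{0}+\cW. \label{SE}
\end{equation}

\subsection{Local equilibrium}

For $R>a$ let $\nu_{R}$ be the probability measure proportional to $e^{-u(r)-\lambda r}dr$, where $\lambda=\lambda(R)>0$ is chosen so that the mean gap is $R$. It is the gap distribution of the infinite homogeneous state at density $n=1/R$. Denoting its averages by $\langle\cdot\rangle_{R}$, we set
\begin{equation}
v(R)=\langle(r-R)^{2}\rangle_{R},\qquad e(R)=\varepsilon(n)=\langle W\rangle_{R},\qquad S(n)=v(R)/R^{2}.
\end{equation}
Then $\lambda'(R)=-1/v$. The energy per atom in this state is $N^{-2}\varepsilon$. Since the gaps are independent, $S$ is its structure factor at zero wave number.

A flow is described by the position $X(y,t)$ and momentum $P(y,t)$ of the atom with label $y=j/N\in[0,1]$. The local mean gap is $R=X_{y}$. Put
\begin{equation}
X_{j}=X(j/N,t),\quad P_{j}=P(j/N,t),\quad R_{j}=N(X_{j}-X_{j-1}),\quad\lambda_{j}=\lambda(R_{j}).
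\end{equation}
The local equilibrium state is the normalized function
\begin{equation}
\Omega_{t}\propto\Psi_{0}\exp\Big(-\frac12\sum_{j}\lambda_{j}r_{j}+i\sum_{j}P_{j}q_{j}\Big)\propto\Psi_{0}e^{\gamma\cdot q},\qquad\gamma_{j}=\frac{N}{2}(\lambda_{j+1}-\lambda_{j})+iP_{j}.
\end{equation}
From now on $\nabla$ is the gradient in $q\in\mathbb{R}^{N-1}$, and a dot denotes the bilinear scalar product. The energy of a state relative to the flow is
\begin{equation}
\cK_{t}(\Psi)=\int\left|\nabla(\Psi/\Omega_{t})\right|^{2}|\Omega_{t}|^{2}.
\end{equation}
In these units one long-wave quantum has energy of order one, the flow has energy of order $N$, and one excitation on the interatomic scale has energy of order $N^{2}$.

\subsection{The equation for the slow mode}

The flow will be shown to obey
\begin{equation}
X_{t}=2P,\qquad P_{t}=\partial_{y}\left[e'(R)+\frac{\partial_{y}^{2}\lambda(R)}{2v(R)}\right]-F, \label{HE}
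\end{equation}
where $F=V'(X)+\int_{0}^{1}U'(X(y)-X(y'))dy'$. The boundary conditions are $X(0,t)=0$, $X(1,t)=\bar{R}$, and $R_{y}=0$ at both ends. These are Hamilton's equations for the conserved energy
\begin{equation}
E=\int_{0}^{1}dy\left[P^{2}+\frac{(\partial_{y}\lambda)^{2}}{4}+e(R)+V(X)+\frac12\int_{0}^{1}U(X(y)-X(y'))dy'\right].
\end{equation}
Let $x=X(y,t)$ be the macroscopic position, so that $dy=n\,dx$, and set $A=\sqrt{n}\,e^{i\vartheta}$ with $\vartheta_{x}=P$. Since $d\lambda/dn=1/S$, the second term of $E$ equals $\int S^{-2}(\partial_{x}\sqrt{n})^{2}dx$, and (\ref{HE}) becomes
\begin{equation}
iA_{t}=-A_{xx}+\left[(n\varepsilon)'+V+U*n-\frac{\Gamma\,\partial_{x}(\Gamma\,\partial_{x}|A|)}{|A|}\right]A,\qquad\Gamma^{2}=\frac{1}{S(n)^{2}}-1. \label{new}
\end{equation}
In terms of density and velocity this is an Euler--Korteweg system. For $V=U=0$, data whose even reflection at the walls is smooth give a regular solution on some time interval, by the periodic local existence theorem of Ref.~\cite{Berti}. Only finitely many derivatives are used below.

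\medskip\noindent\textbf{Theorem.} \textit{Let $(X,P)$ be a smooth solution of (\ref{HE}) on $[0,T]$ with $R>a$ and the above boundary conditions. Let $\Psi_{N}(t)$ be normalized solutions of (\ref{SE}). Suppose that $\|\Psi_{N}(0)-\Psi_{N}'\|\to0$ for some states with $\cK_{0}(\Psi_{N}')\leq\Lambda$. Then there are states $\Psi_{N}'(t)$ with}
\begin{equation}
\sup_{t\leq T}\|\Psi_{N}(t)-\Psi_{N}'(t)\|\to0,\qquad\sup_{t\leq T}\cK_{t}(\Psi_{N}'(t))\leq C(1+\Lambda), \label{main}
\end{equation}
\textit{where $C$ depends only on the potentials and the flow. Moreover, for smooth $\zeta$ and $t\leq T$, in the state $\Psi_{N}(t)$}
\begin{equation}
\frac1N\sum_{j}\zeta(q_{j})=\int\zeta n\,dx+O(N^{-1/2}),\qquad\frac12\sum_{j}\{\zeta(q_{j}),-i\partial_{x_{j}}\}=\int\zeta n\vartheta_{x}\,dx+O(N^{-1/2}). \label{obs}
\end{equation}
\textit{The errors multiplied by $\sqrt{N}$ are bounded in probability. In the second relation $\zeta$ vanishes at the walls.}
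\medskip

The simplest admissible initial state is $\Omega_{0}$. The amplitude of the flow need not be small.

\section{The total wave function}

\subsection{Separation of the slow mode}

Let $\xi_{j}=q_{j}-X_{j}$. For a vector in $\mathbb{C}^{N-1}$, extended by zero to $j=0$ and $j=N$, write $(D\xi)_{j}=N(\xi_{j}-\xi_{j-1})$. The transposed operator is $(D^{*}w)_{j}=N(w_{j}-w_{j+1})$. We use the one-gap functions
\begin{equation}
\rt_{j}=r_{j}-R_{j}=(D\xi)_{j},\qquad s_{j}=u'(r_{j})+\lambda_{j}.
\end{equation}
Integration by parts gives $\langle sh\rangle_{R}=\langle h'\rangle_{R}$. The measure $\mu_{0}=|\Omega_{t}|^{2}$ is the product of the $\nu_{R_{j}}$ conditioned on $\sum\rt_{j}=0$. It is log-concave, and $\nabla\ln\mu_{0}=-D^{*}s$.

Constants $c,C$ do not depend on $N$ or $t$. We write $O_{*}(\delta)$ for a function whose norm in $L^{p}(\mu_{0})$ is at most $C_{p}\delta$ for every $p<\infty$. Let $\Pi$ be the projector on the first $l_{0}$ discrete sine modes. Appendix A shows that
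\begin{equation}
\int e^{c|\xi|^{2}}d\mu_{0}\leq2,\qquad\int e^{cl_{0}|(1-\Pi)\xi|^{2}}d\mu_{0}\leq2. \label{gauss}
\end{equation}

The flow creates pairs of quanta at all wavelengths. As in mean field theory \cite{GMM}, we absorb them in a Gaussian factor. Let $\gamma(y,t)=\frac12\partial_{y}\lambda+iP$, which vanishes at $y=0,1$, and define
\begin{equation}
\alpha(y,t)=-\frac{v}{2}\left[e''(R)-\gamma_{y}\lambda''(R)\right],\qquad M=\operatorname{diag}(\alpha_{j})-m_{0}\Pi. \label{alpha}
\end{equation}
Here $\alpha_{j}=\alpha(j/N,t)$, $\bar{\alpha}=\sup|\alpha|$ and $m_{0}=2+5\bar{\alpha}$. We fix $l_{0}$ so that $cl_{0}\geq2m_{0}$ in (\ref{gauss}). The total wave function is written as
\begin{equation}
\Psi=\Omega_{t}g=\Psi_{0}e^{\phi}f,\qquad\phi=\gamma\cdot\xi+\tfrac12\xi\cdot M\xi+c_{N}(t).
\end{equation}
The real constant $c_{N}$ makes $\mu=\Psi_{0}^{2}|e^{\phi}|^{2}$ a probability measure, and $|f|^{2}\mu=|g|^{2}\mu_{0}=|\Psi|^{2}$.

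Let $\nabla^{*}$ be the adjoint of $\nabla$ in $L^{2}(\mu)$. Put $L=\nabla^{*}\nabla$, $\cE(f)=\int|\nabla f|^{2}d\mu$ and $\cT=2\nabla\im\phi\cdot\nabla$. Using $-\nabla\ln\Psi_{0}^{2}=D^{*}s+2\re\gamma$, one finds
\begin{align}
\cH(\Psi_{0}e^{\phi}f)&=\Psi_{0}e^{\phi}(L-i\cT+Q_{1})f, \label{conj}\\
Q_{1}&=\cW+|\gamma|^{2}+s\cdot D\gamma+s\cdot DM\xi-\operatorname{tr}M-2iP\cdot M\xi-M\xi\cdot M\xi. \notag
\end{align}
The Schr\"{o}dinger equation is therefore exactly equivalent to
\begin{align}
i(\partial_{t}+\cT)f&=Lf+Qf, \label{feq}\\
Q=Q_{1}-i\partial_{t}\phi&=\text{const}+\cW+s\cdot D\gamma-i\dot{\gamma}\cdot\xi+s\cdot DM\xi-M\xi\cdot M\xi-\tfrac{i}{2}\xi\cdot\dot{M}\xi. \notag
\end{align}
The term $P\cdot M\xi$ has cancelled because $\dot{X}_{j}=2P_{j}$.

\subsection{Properties of the reference state}

The Hessian of $-\ln\mu$ is at least $-\kappa$, where $\kappa=2\bar{\alpha}$. By the choice of $m_{0}$,
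\begin{equation*}
\xi\cdot(\re M)\xi+2(1+\kappa)|\xi|^{2}\leq m_{0}|(1-\Pi)\xi|^{2}.
\end{equation*}
Jensen's inequality bounds $\int e^{\xi\cdot(\re M)\xi}d\mu_{0}$ from below. Hence (\ref{gauss}) gives
\begin{equation}
\int\Big(\frac{d\mu}{d\mu_{0}}\Big)^{2}d\mu_{0}\leq C,\qquad\int e^{2(1+\kappa)|\xi|^{2}}d\mu\leq C. \label{dens}
\end{equation}
In particular every $O_{*}$ bound also holds for $\mu$.

For normalized $f$ let $\Ent=\int|f|^{2}\ln|f|^{2}d\mu$, and let $d_{W}$ be the quadratic Wasserstein distance between $|f|^{2}\mu$ and $\mu$. Under the above Hessian bound on a convex domain, the HWI inequality \cite{OV} implies
\begin{equation}
\Ent\leq2d_{W}\sqrt{\cE(f)}+\kappa d_{W}^{2}/2. \label{HWI}
\end{equation}
We have $d_{W}^{2}\leq2\|\xi f\|^{2}+C$, so $\Ent\leq2\cE+(1+\kappa)\|\xi f\|^{2}+C$. The entropy inequality and (\ref{dens}) give $2(1+\kappa)\|\xi f\|^{2}\leq\Ent+C$. Together they yield
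\begin{equation}
\Ent+\|\xi f\|^{2}\leq C[1+\cE(f)]. \label{LSI}
\end{equation}
The same holds for $\mu_{0}$, by (\ref{HWI}) with $\kappa=0$ and the first bound in (\ref{gauss}). Since $\cK_{t}(\Psi)=\int|\nabla f+M\xi f|^{2}d\mu$ and $\cE(f)=\int|\nabla g-M\xi g|^{2}d\mu_{0}$, it follows that for $\|\Psi\|\leq1$
\begin{equation}
c[1+\cE(f)]\leq1+\cK_{t}(\Psi)\leq C[1+\cE(f)]. \label{equiv}
\end{equation}

Write $f_{z}=e^{-zL}f$, with $0<z\leq1$ and $\|f\|\leq1$. We use three standard facts on diffusion semigroups \cite{BGL}. By Gross's theorem, (\ref{LSI}) implies that $e^{-zL}$ maps $L^{2}$ to $L^{p}$ for some $p>2$, with $p$ and the norm depending only on $z$ and $C$. The Hessian bound implies $|\nabla f_{z}|\leq e^{\kappa z}e^{-zL}|\nabla f|$. It also implies Bochner's inequality $\|\nabla\nabla f\|^{2}\leq\|Lf\|^{2}+\kappa\cE(f)$. With the spectral theorem these give
\begin{equation}
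\|\nabla f_{z}\|\leq z^{-1/2},\qquad\|\nabla\nabla f_{z}\|\leq C/z,\qquad\|f^{\sharp}\|_{p}+\|\nabla f^{\sharp}\|\leq C_{\tau}. \label{smooth}
\end{equation}
Here $0<\tau\leq1$, $p=p(\tau)>2$, and $f^{\sharp}$ is any of $f_{z}$, $Lf_{z}$, $\nabla f_{z}$ with $\tau/2\leq z\leq\tau$. Norms without a subscript are in $L^{2}$.

\subsection{Two parts of the remaining potential}

Fix $\eta=1/200$ and $\delta=N^{\eta-7/18}$.

\medskip\noindent\textbf{Lemma 1.} \textit{One has $Q=B+Z$, where $|\nabla B|\leq C(1+|\xi|)$, $Z=O_{*}(\sqrt{N})$, and}
\begin{equation}
Z=\nabla^{*}b+\varrho,\qquad|b|\leq2\delta,\qquad b=0\ \text{ for }|\xi|>N^{\eta},\qquad\varrho=O_{*}(N^{-1/18}). \label{split}
\end{equation}

\noindent\textit{Proof.} Let $h^{\perp}$ be the part of a one-gap function orthogonal to $1$ and $\rt$. Then $W=e+e'\rt+W^{\perp}$ and $s=\rt/v+s^{\perp}$. The linear terms that $\cW+s\cdot D\gamma-i\dot{\gamma}\cdot\xi$ contributes to $Q$ are
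\begin{equation}
\xi\cdot\left[D^{*}(e'+v^{-1}D\gamma)+\nabla\cV(X)-i\dot{\gamma}\right], \label{lin}
\end{equation}
with $e'$ and $v$ evaluated at $R_{j}$. The HE (\ref{HE}) implies $i\gamma_{t}=-\partial_{y}(e'+\gamma_{y}/v)+F$. By Taylor's formula and the boundary conditions, the bracket in (\ref{lin}) is $O(1/N)$, except at $j=1$ and $j=N-1$, where it is $O(1)$. So (\ref{lin}) has a bounded gradient, and we put it in $B$. We also put in $B$ all constants, the Taylor remainder of $\cV$, and all quadratic forms in $\xi$ with bounded matrices.

Next, with $\alpha_{j}'=N(\alpha_{j}-\alpha_{j-1})$,
\begin{equation}
s\cdot DM\xi=\sum_{j}\alpha_{j}s_{j}\rt_{j}+\sum_{j}s_{j}\left[\alpha_{j}'\xi_{j-1}-m_{0}(D\Pi\xi)_{j}\right]. \label{sDM}
\end{equation}
The bracket equals $N^{-1}\sum_{i}k_{ji}\rt_{i}$ with $|k_{ji}|\leq C$. In the last sum insert $s=\rt/v+s^{\perp}$. For the part $\rt/v$ use the boundedness of $D^{*}v^{-1}D\Pi$, the identity
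\begin{equation*}
\rt_{j}\xi_{j-1}=\frac{N}{2}(\xi_{j}^{2}-\xi_{j-1}^{2})-\frac{\rt_{j}^{2}}{2N},
\end{equation*}
and summation by parts. By (\ref{multi}), this part is a bounded quadratic form plus a constant plus $O_{*}(N^{-1/2})$. In the part $s^{\perp}$, the terms with $i=j$ are centered and also give $O_{*}(N^{-1/2})$.

Up to constants, the remaining one-gap terms are $W^{\perp}+(D\gamma)_{j}s^{\perp}+\alpha_{j}(s\rt-1)$. They are orthogonal to $1$ and $\rt$. Differentiating $\langle W\rangle_{R}=e$ and $\langle u'\rangle_{R}=-\lambda$ twice, and integrating by parts, gives
\begin{equation*}
\langle W^{\perp}\rt^{2}\rangle_{R}=v^{2}e'',\qquad\langle s^{\perp}\rt^{2}\rangle_{R}=-v^{2}\lambda'',\qquad\langle(s\rt-1)\rt^{2}\rangle_{R}=2v.
\end{equation*}
By (\ref{alpha}), the one-gap terms are thus orthogonal to $\rt^{2}$ up to $O(1/N)$. Subtracting $O(1/N)(s\rt-1)$ makes this exact at a total cost $O_{*}(N^{-1/2})$. We obtain
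\begin{equation}
Z=\sum_{j}h_{j}(r_{j})+\frac1N\sum_{i\neq j}k_{ji}s_{j}^{\perp}\rt_{i}+O_{*}(N^{-1/2}),\qquad h_{j}\perp1,\rt,\rt^{2}. \label{Z}
\end{equation}
This is $O_{*}(\sqrt{N})$ by (\ref{multi}). Appendix B brings it to the form (\ref{split}). $\square$
\medskip

Equations (\ref{conj}), (\ref{sDM}) and (\ref{multi}) also give
\begin{equation}
Q_{1}=NE+O_{*}(\sqrt{N}), \label{Q1}
\end{equation}
because $|\gamma|^{2}+\sum e(R_{j})+\cV(X)=NE+O(1)$ and $\operatorname{tr}M=\sum\alpha_{j}+O(1)$.

\section{Can the flow excite the fast mode?}

Energy conservation alone gives $\cE(f)\leq CN$, which would allow the fast mode to take all the energy of the flow. Near the flow there is a better bound, proved in Appendix C.

\medskip\noindent\textbf{Lemma 2.} \textit{If $\|\Psi(0)\|=1$ and $\|(\cH-NE)\Psi(0)\|\leq C_{1}\sqrt{N}$, then}
\begin{equation}
\int_{0}^{T}dt\int_{|\xi|\leq N^{\eta}}|\nabla f|^{2}d\mu\leq C(1+C_{1})N^{3/4+2\eta}. \label{apriori}
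\end{equation}

We now prove the theorem. Replace the initial state by $\Psi_{N}'$, replace its function $f$ by $f_{\tau_{0}}$ with a small fixed $\tau_{0}$, and normalize. By (\ref{equiv}) and unitarity, this changes the solution at all times by at most $C\sqrt{\tau_{0}(1+\Lambda)}+o(1)$. The new initial state has $\cE\leq C(1+\Lambda)$. It satisfies the hypothesis of Lemma 2 with $C_{1}=C_{1}(\tau_{0})$, by (\ref{conj}), (\ref{smooth}), (\ref{Q1}), H\"{o}lder's inequality and $|\cT f|\leq C\sqrt{N}|\nabla f|$.

In the spirit of Pickl's counting method \cite{Pickl}, we measure the excitation by a bounded quantity,
\begin{equation}
\Phi(t)=1-\int\bar{f}\,e^{-\tau L}f\,d\mu,
\end{equation}
with a small fixed $\tau$. The spectral theorem gives
\begin{equation}
\Phi\leq\tau\cE(f),\qquad\|f-f_{\tau}\|^{2}\leq\Phi,\qquad\cE(f_{z})\leq\Phi/z\quad(0<z\leq\tau). \label{spec}
\end{equation}

To differentiate $\Phi$, we first differentiate $\cE$ along (\ref{feq}). In the frame moving with the vector field $\cT$, the measure $\mu$ changes at the relative rate $-2\im Q$. The Jacobian matrix of this vector field is $2\im M$. The terms $\im Q\,|\nabla f|^{2}$ cancel, and
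\begin{equation}
\frac{d\cE(f)}{dt}=-2\im\int\bar{f}\,\nabla\bar{Q}\cdot\nabla f\,d\mu-4\int\nabla\bar{f}\cdot(\im M)\nabla f\,d\mu. \label{dE}
\end{equation}
This is the quadratic form of $\partial_{t}\tilde{L}+i[\cH,\tilde{L}]$, where $\tilde{L}=\Psi_{0}e^{\phi}L(\Psi_{0}e^{\phi})^{-1}$. Polarization and Duhamel's formula for $e^{-\tau\tilde{L}}$ then give
\begin{equation}
\dot{\Phi}=-\int_{0}^{\tau}dz\left[2\im\int\bar{f}_{z}\nabla\bar{Q}\cdot\nabla f_{\tau-z}\,d\mu+4\re\int\nabla\bar{f}_{z}\cdot(\im M)\nabla f_{\tau-z}\,d\mu\right]. \label{dPhi}
\end{equation}

These steps are legitimate at fixed $N$. At least one gap is not smaller than $\bar{R}$, and $u''=o(u'^{2})$ near $a$. The potential in (\ref{H0}) is therefore bounded below by a positive multiple of $\sum u'(r_{j})^{2}$ minus a constant. It grows faster than the inverse square of the distance to the boundary, so smooth functions of compact support form a core \cite{Nenciu}. The same bound shows that multiplication by $u'(r_{j})$ is bounded from the form domain to $L^{2}$. Hence so are $\cH-\tilde{L}$ and $\partial_{t}\tilde{L}$, and $\tilde{L}$ has the domain of $\cH$. The form (\ref{dE}) extends from the core to this domain, with $\nabla Q$ integrated by parts as in (\ref{parts}) below.

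By (\ref{LSI}) and (\ref{spec}), the terms of (\ref{dPhi}) with $B$ and with $\im M$ are at most
\begin{equation}
C\int_{0}^{\tau}\Big(1+\frac{\Phi}{z}\Big)^{1/2}\Big(\frac{\Phi}{\tau-z}\Big)^{1/2}dz\leq C(\Phi+\tau). \label{slow}
\end{equation}
This constant is independent of $\tau$ and $\tau_{0}$.

For $Z$ we integrate by parts:
\begin{equation}
\int\bar{f}_{z}\nabla\bar{Z}\cdot\nabla f_{\tau-z}\,d\mu=\int\bar{Z}\left(\bar{f}_{z}Lf_{\tau-z}-\nabla\bar{f}_{z}\cdot\nabla f_{\tau-z}\right)d\mu. \label{parts}
\end{equation}
For $z>\tau/2$ we move $L$ to the smoother factor by means of
\begin{equation}
\int_{\tau/2}^{\tau}\bar{f}_{z}Lf_{\tau-z}\,dz=\int_{\tau/2}^{\tau}f_{\tau-z}L\bar{f}_{z}\,dz+\bar{f}_{\tau}f-|f_{\tau/2}|^{2}. \label{move}
\end{equation}
Up to complex conjugation of factors, every term now has the form $\int Zf^{\sharp}f^{\flat}d\mu$. Here $f^{\sharp}$ is as in (\ref{smooth}), and $f^{\flat}$ is $f_{z}$ or $\nabla f_{z}$ with $0\leq z\leq\tau/2$. Lemma 1 and H\"{o}lder's inequality give two bounds:
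\begin{equation}
\left|\int Zf^{\sharp}f^{\flat}d\mu\right|\leq C_{\tau}\min\left\{\sqrt{N}\|f^{\flat}\|,\ \delta\|1_{|\xi|\leq N^{\eta}}\nabla f^{\flat}\|+N^{-1/18}\|f^{\flat}\|\right\}.
\end{equation}
Under the integrals over $z$ we use the first for $z<N^{-2}$ and the second for $z>N^{-2}$. By (\ref{smooth}) the result is at most $C_{\tau}(N^{-1/18}+\delta\ln N)$. The last term of (\ref{move}) obeys the same bound. Only the term $\bar{f}_{\tau}f$ contains the unsmoothed $f$, and for it we use the second bound. Thus
\begin{equation}
\dot{\Phi}\leq C(\Phi+\tau)+C_{\tau}\left(N^{-1/18}+\delta\|1_{|\xi|\leq N^{\eta}}\nabla f\|\right).
\end{equation}
By Lemma 2 the time integral of the last term is $O(N^{2\eta-1/72})$, which tends to zero. Gr\"{o}nwall's inequality and (\ref{spec}) give
\begin{equation}
\limsup_{N\to\infty}\,\sup_{t\leq T}\Phi(t)\leq C\tau(1+\Lambda).
\end{equation}
By (\ref{spec}) and (\ref{equiv}), for large $N$ the state $\Psi_{0}e^{\phi}f_{\tau}$ has $\cK_{t}\leq C(1+\Lambda)$. Its distance from $\Psi_{N}(t)$ is at most $C\sqrt{(\tau+\tau_{0})(1+\Lambda)}$. Letting $\tau$ and $\tau_{0}$ tend to zero slowly enough with $N$ proves (\ref{main}).

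It is enough to check (\ref{obs}) in the states $\Psi_{0}e^{\phi}f_{\tau}$ at fixed $\tau$ and $\tau_{0}$, since these approximate $\Psi_{N}(t)$ arbitrarily well. The error in the density is at most $C(|\xi|+1)/\sqrt{N}$, and $\|\xi f_{\tau}\|$ is bounded by (\ref{LSI}). The momentum observable, multiplied by $N$, acts on $f_{\tau}$ as
\begin{equation*}
\zeta(q)\cdot P-i\Big[\zeta(q)\cdot(\nabla+M\xi)+\frac12\sum_{j}\zeta'(q_{j})-\frac12s\cdot D\zeta(q)\Big],
\end{equation*}
where $\zeta(q)$ has components $\zeta(q_{j})$. The first term is $N\int\zeta n\vartheta_{x}dx+O_{*}(\sqrt{N})$. The last two terms in the bracket equal the centered sum $\frac12\sum\zeta'(X_{j})(1-s_{j}r_{j})$ up to $O_{*}(\sqrt{N})$. By (\ref{smooth}) and (\ref{multi}), the bracket applied to $f_{\tau}$ has norm at most $C_{\tau}\sqrt{N}$. This completes the proof. $\square$

\section{The effect of correlations on the quantum pressure}

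Equation (\ref{new}) agrees with (\ref{old}) in the chemical potential and in the external and long range terms. The gradient terms agree only if $S=1$. A log-concave density on a half-line $(0,\infty)$ has variance less than its squared mean unless it is exponential \cite{KPB}. Applied to $r-a$, this gives
\begin{equation}
S(n)<(1-an)^{2}\leq1.
\end{equation}
The quantum pressure is therefore enhanced for every gas of our class at every density.

For $V=U=0$, small oscillations about a uniform state have
\begin{equation}
\omega^{2}=2n(n\varepsilon)''k^{2}+k^{4}/S^{2}.
\end{equation}
For $W=0$ this is Feynman's relation $\omega=k^{2}/S$ \cite{Feynman}. Equation (\ref{new}) is its exact nonlinear extension.

The case $W=V=U=0$ shows directly that (\ref{old}) is not general. The exact ground state energy is then zero at every density, so (\ref{old}) is the free Schr\"{o}dinger equation. Start from rest with $n=n_{0}+n_{1}\cos kx$, where $k$ is a positive multiple of $\pi/\bar{R}$. The true density, given by the theorem, has $n_{tt}=-n_{1}k^{4}S^{-2}\cos kx+O(n_{1}^{2})$ at $t=0$. Equation (\ref{old}) gives the same expression without $S^{-2}$. For small fixed $n_{1}$ the two predictions differ by an amount that does not vanish as $N\to\infty$.

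As an example take $a=0$ and $u=u_{0}/r$. In terms of modified Bessel functions of $w=2\sqrt{u_{0}\lambda}$,
\begin{equation}
\frac1n=\frac{2u_{0}}{w}\frac{K_{2}(w)}{K_{1}(w)},\qquad S=\frac{K_{1}(w)K_{3}(w)}{K_{2}(w)^{2}}-1.
\end{equation}
For $nu_{0}\to0$ one has $S\to1$, and (\ref{old}) is recovered. For $nu_{0}\gg1$ one has $S\simeq1/(2nu_{0})$, so the quantum pressure energy is about $4n^{2}u_{0}^{2}$ times that of free atoms.

\section{Conclusion}

For a class of strongly correlated one-dimensional Bose gases, the separation into a fast and a slow mode proposed in Ref.~\cite{Perg} follows from the Schr\"{o}dinger equation. Apart from a component of vanishing norm, a state that starts with a bounded energy relative to a smooth flow keeps a bounded relative energy, while the flow itself carries an energy of order $N$. The slow mode obeys (\ref{new}). The homogeneous gas enters this equation through two functions, $\varepsilon(n)$ and $S(n)$. The local energy alone is therefore not enough to determine the quantum pressure.

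The proof uses one dimension in an essential way, both in the product structure of the gaps and in (\ref{gauss}). It does not cover flows that form a vacuum, local excited states other than moving ground states, or strong forces with a nonzero ground state energy such as those of the Lieb--Liniger gas. We expect the factor $S^{-2}$ to appear for zero-energy Jastrow fluids in any dimension, but this remains open.

\appendix

\section{Estimates in the local equilibrium state}

\textit{One-gap functions.} Call a smooth function on $(a,\infty)$ regular if it and each of its derivatives are bounded by a power of $r+(r-a)^{-1}$. Regular functions have all moments. All bounds below are uniform for $R$ in the compact range of the flow. Let $\partial^{*}=-d/dr+s$ and $\varphi=u+\lambda r$. For a centered regular $h$ define
\begin{equation}
Jh(r)=e^{\varphi(r)}\int_{r}^{\infty}he^{-\varphi}=-e^{\varphi(r)}\int_{a}^{r}he^{-\varphi}.
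\end{equation}
This solves Stein's equation $\partial^{*}Jh=h$. The first formula bounds $Jh$ by a power at large $r$. The second does so near $a$, where $(r-a)^{-k}e^{-\varphi}$ is increasing. Since $(Jh)'=sJh-h$, the function $Jh$ is regular. Integration by parts gives
\begin{equation}
\langle Jh\rangle_{R}=\langle h\rt\rangle_{R},\qquad\langle\rt Jh\rangle_{R}=\tfrac12\langle h\rt^{2}\rangle_{R}. \label{Jmean}
\end{equation}

If $h$ is Lipschitz, so is $Jh$. Near $a$, convexity gives $|sJh|\leq\sup_{(a,r)}|h|$. At large $r$,
\begin{equation*}
(Jh)'=u'Jh+e^{\varphi}\int_{r}^{\infty}(h'-u'h)e^{-\varphi},
\end{equation*}
which is bounded because $ru'$ is bounded for a convex nonincreasing $u$ that is bounded below. Finally $Js=1$, and $\omega=J\rt$ is positive with $\omega(r)/r\to1/\lambda$.

\textit{Removing the constraint.} A log-concave density on the line with variance $\sigma^{2}$ is at most $1/\sigma$ everywhere and at least $1/(8\sigma)$ at its mean \cite{LV}. Under the product measure $\nu=\prod\nu_{R_{j}}$, sums of gaps have log-concave densities. Omit the gaps in one residue class modulo 5. The density of the remaining marginal of $\mu_{0}$ with respect to $\nu$ is a value of the density of the omitted sum, divided by the density of the full sum at its mean. It is therefore at most $C$.

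\textit{Multilinear forms.} For $k\leq4$ and centered regular functions $h_{i}^{1},\dots,h_{i}^{k}$,
\begin{equation}
\sum_{i_{1},\dots,i_{k}\ \text{distinct}}c_{i_{1}\dots i_{k}}h_{i_{1}}^{1}(r_{i_{1}})\cdots h_{i_{k}}^{k}(r_{i_{k}})=O_{*}\Big(\Big[\sum|c_{i_{1}\dots i_{k}}|^{2}\Big]^{1/2}\Big). \label{multi}
\end{equation}
To see this, split the sum according to the ordering and the residues of the indices. Each piece misses a residue class, so it can be estimated under $\nu$. There it is a martingale in the largest index. Now apply Burkholder's inequality $\|\sum d_{i}\|_{p}^{2}\leq C_{p}\sum\|d_{i}\|_{p}^{2}$, $p\geq2$, a total of $k$ times.

\textit{Gaussian tails.} Let $\Xi=N^{-1/2}\sum h_{j}(r_{j})$, with real centered $h_{j}$ and $|h_{j}|\leq C(1+r)$. For the part of $\Xi$ in one residue class, Bernstein's inequality bounds the probability of exceeding $z$ in modulus by $C\exp[-c\min(z^{2},z\sqrt{N})]$. The constraint $\sum r_{j}=N\bar{R}$ excludes $z>C\sqrt{N}$. Hence
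\begin{equation}
\int e^{c\Xi^{2}}d\mu_{0}\leq2. \label{sub}
\end{equation}
The modes $e_{l}(j)=\sqrt{2/N}\sin(\pi lj/N)$ satisfy $D^{*}De_{l}=d_{l}^{2}e_{l}$, with $d_{l}\geq2l$ and $|(De_{l})_{j}|\leq d_{l}\sqrt{2/N}$. Thus $e_{l}\cdot\xi=d_{l}^{-2}De_{l}\cdot\rt=\Xi_{l}/d_{l}$, where the $\Xi_{l}$ obey (\ref{sub}) uniformly in $l$. Jensen's inequality with weights proportional to $d_{l}^{-2}$ gives (\ref{gauss}), since $\sum_{l>l_{0}}d_{l}^{-2}\leq1/(4l_{0})$.

\section{The fast part of the potential}

We integrate by parts against distant blocks of gaps. This device, and the role of the quadratic projection, come from the fluctuation theory of stochastic particle systems \cite{Jara}.

Let $\nabla_{0}^{*}$ be the adjoint of $\nabla$ in $L^{2}(\mu_{0})$. For $i\neq j$, the vector $\partial_{r_{j}}-\partial_{r_{i}}$ preserves the total length. In the coordinates $q$ its components are $\pm1/N$ between $j$ and $i$, and zero elsewhere. If $h$ is centered and $\Theta$ does not depend on $r_{j}$ or $r_{i}$, then
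\begin{equation}
\Theta\,h(r_{j})=\nabla_{0}^{*}\left[\Theta\,Jh(r_{j})(\partial_{r_{j}}-\partial_{r_{i}})\right]+\Theta\,Jh(r_{j})\,s_{i}. \label{step}
\end{equation}

Let $\ell_{k}=\lfloor N^{2k/9}\rfloor$ for $k=1,2,3$. For $j\leq N/2$ put $I_{k}(j)=\{j+\ell_{k}+1,\dots,j+2\ell_{k}\}$, and for $j>N/2$ take its mirror image about $j$. For large $N$ the three sets are disjoint. Let $\bar{s}_{k}(j)$ be the average of $s_{i}$ over $I_{k}(j)$.

For the functions $h_{j}$ in (\ref{Z}), both $Jh_{j}$ and $J^{2}h_{j}$ are centered by (\ref{Jmean}). So we can define
\begin{equation}
T_{k}=\sum_{j}J^{k}h_{j}(r_{j})\,\bar{s}_{1}(j)\cdots\bar{s}_{k}(j),\qquad k=0,1,2,3.
\end{equation}
Averaging (\ref{step}) over $i\in I_{k}(j)$ gives $T_{k-1}=\nabla_{0}^{*}b^{(k)}+T_{k}$, where
\begin{equation}
b_{m}^{(k)}=\frac1N\sum_{|j-m|\leq2\ell_{k}}c_{mj}^{(k)}J^{k}h_{j}(r_{j})\,\bar{s}_{1}(j)\cdots\bar{s}_{k-1}(j),\qquad|c_{mj}^{(k)}|\leq1.
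\end{equation}

We apply (\ref{multi}), in which each $\bar{s}_{k}$ contributes $1/\ell_{k}$ to the squared norm. The function $J^{3}h_{j}$ must first be split into its mean and a centered part. For the mean, $j$ is no longer an index of the form, and at most $2\ell_{1}$ values of $j$ contribute to each coefficient. By the Cauchy--Schwarz inequality this costs a factor $2\ell_{1}$. Using $\|\,|b|\,\|_{p}^{2}\leq\sum_{m}\|b_{m}\|_{p}^{2}$, we obtain
\begin{equation}
\|b^{(1)}\|_{p}^{2}\leq\frac{C_{p}\ell_{1}}{N},\quad\|b^{(2)}\|_{p}^{2}\leq\frac{C_{p}\ell_{2}}{N\ell_{1}},\quad\|b^{(3)}\|_{p}^{2}\leq\frac{C_{p}\ell_{3}}{N\ell_{2}},\quad\|T_{3}\|_{p}^{2}\leq\frac{C_{p}N}{\ell_{2}\ell_{3}}.
\end{equation}
The first three bounds are of order $N^{-7/9}$, and the last is of order $N^{-1/9}$.

For the double sum in (\ref{Z}) one step is enough. Apply (\ref{step}) with $h=s_{j}^{\perp}$ and $\Theta=\rt_{i}$, and average the auxiliary index over $I_{1}(j)\setminus\{i\}$. Since $Js^{\perp}$ is centered, (\ref{multi}) shows that the vector field is $O_{*}(\sqrt{\ell_{1}}/N)$ and the remainder is $O_{*}(\ell_{1}^{-1/2})$. Altogether
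\begin{equation}
Z=\nabla_{0}^{*}b_{0}+O_{*}(N^{-1/18}),\qquad b_{0}=O_{*}(N^{-7/18}).
\end{equation}
Replacing $\nabla_{0}^{*}$ by $\nabla^{*}$ changes this by $2b_{0}\cdot(\re M)\xi=O_{*}(N^{-7/18})$.

Let $\chi$ be a smooth even function with $0\leq\chi\leq1$, equal to one on $[-1,1]$ and to zero outside $[-2,2]$. Put
\begin{equation*}
b=b_{0}\,\chi(|b_{0}|^{2}/\delta^{2})\,\chi(2|\xi|/N^{\eta}).
\end{equation*}
By the moment bounds, the set where the cutoffs are not both equal to one has probability smaller than any power of $N$. The function $\nabla^{*}(b_{0}-b)$ vanishes outside this set, and all its $L^{p}$ norms are bounded by a fixed power of $N$. By H\"{o}lder's inequality it is $O_{*}(N^{-1})$. This proves (\ref{split}).

\section{The energy near the flow}

We prove Lemma 2. Both $\|(\cH-NE)\Psi\|$ and $\langle\Psi,\cH\Psi\rangle$ are conserved. Since $|\cW|+|\gamma|^{2}\leq CN$, we have $\|\nabla g\|^{2}\leq C(1+C_{1})N$. In this appendix norms are in $L^{2}(\mu_{0})$, and the factor $1+C_{1}$ is absorbed in $C$. Put
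\begin{equation*}
\rho_{1}=N^{1/2+2\eta},\qquad\rho_{2}=N^{1/4},\qquad\theta=\chi(P\cdot\xi/\rho_{1})\,\chi(|\xi|/\rho_{2}),\qquad G=\theta g.
\end{equation*}
Then $|\nabla\theta|\leq C$, and for large $N$ one has $\theta=1$ on $|\xi|\leq N^{\eta}$. The localization formula gives
\begin{align}
\re\langle\theta^{2}\Psi,(\cH-NE)\Psi\rangle+\|g\nabla\theta\|^{2}&=\|\nabla G\|^{2}+I+\int\left(\cW+|\gamma|^{2}+s\cdot D\re\gamma-NE\right)|G|^{2}d\mu_{0}, \notag\\
I&=2\int\theta^{2}P\cdot\im(\bar{g}\nabla g)\,d\mu_{0}.
\end{align}
The left side is $O(\sqrt{N})$. Separate the constant and linear parts of the potential as in Sec.~III.C. On the support of $\theta$ they are $O(\sqrt{N}\rho_{2})$, and so is $\cV(q)-\cV(X)$. Therefore
\begin{equation}
\|\nabla G\|^{2}\leq CN^{3/4}-I-\int\sum_{j}\hat{h}_{j}(r_{j})|G|^{2}d\mu_{0},\qquad\hat{h}_{j}=W^{\perp}+(D\re\gamma)_{j}s^{\perp}. \label{loc}
\end{equation}

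\textit{The current term.} We use a monotone multiplier, as in Kato's local smoothing estimate \cite{Kato}:
\begin{equation*}
Y=\rho_{1}\,\chi(|\xi|/\rho_{2})^{2}\int_{0}^{P\cdot\xi/\rho_{1}}\chi(z)^{2}dz.
\end{equation*}
It satisfies $|Y|\leq2\rho_{1}$, $|\nabla Y-\theta^{2}P|\leq C\rho_{1}/\rho_{2}$ and $(\partial_{t}+2P\cdot\nabla)Y=\theta^{2}\dot{P}\cdot\xi$. The continuity equation in configuration space gives
\begin{align*}
\frac{d}{dt}\int Y|\Psi|^{2}&=\int\left[\theta^{2}\dot{P}\cdot\xi\,|g|^{2}+2\nabla Y\cdot\im(\bar{g}\nabla g)\right]d\mu_{0}\\
&=I+O\big(\sqrt{N}\rho_{2}+\sqrt{N}\rho_{1}/\rho_{2}\big).
\end{align*}
Hence $|\int_{0}^{T}I\,dt|\leq CN^{3/4+2\eta}$.

\textit{The potential term.} By Appendix A, the functions $w_{j}=J\hat{h}_{j}$ are centered and Lipschitz, and the $\omega_{j}=J\rt_{j}$ are positive and Lipschitz. Also $\omega_{j}(r)\geq c[r-(a+\bar{R})/2]$, so $\sum\omega_{j}(r_{j})\geq cN$ in every configuration. The ratio $\Theta=\sum w_{j}/\sum\omega_{j}$ is therefore bounded. The vector field $\hat{b}=\sum(w_{j}-\Theta\omega_{j})\partial_{r_{j}}$ preserves the total length, and
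\begin{equation}
\nabla_{0}^{*}\hat{b}=\sum_{j}\hat{h}_{j}-\Theta\sum_{j}\rt_{j}+\frac{\sum_{j}\omega_{j}(w_{j}'-\Theta\omega_{j}')}{\sum_{j}\omega_{j}}=\sum_{j}\hat{h}_{j}+O(1),
\end{equation}
because $\sum\rt_{j}=0$. With $\Xi_{m}=N^{-1/2}\sum_{j\leq m}w_{j}$, its length in the coordinates $q$ obeys
\begin{equation*}
|\hat{b}|^{2}\leq\frac2N\sum_{m}(\Xi_{m}^{2}+\Xi_{N}^{2}).
\end{equation*}
By (\ref{sub}) and Jensen's inequality, $\int e^{c|\hat{b}|^{2}}d\mu_{0}\leq2$.

Now use the entropy inequality and then (\ref{HWI}) for $\mu_{0}$ and $G/\|G\|$. Here $\kappa=0$, and $d_{W}\leq C\rho_{2}$ because $G$ is supported in $|\xi|\leq2\rho_{2}$. This gives $\|\hat{b}G\|^{2}\leq C(1+\rho_{2}\|\nabla G\|)$. By Young's inequality,
\begin{equation}
\left|\int\sum_{j}\hat{h}_{j}|G|^{2}d\mu_{0}\right|\leq C+2\|\hat{b}G\|\,\|\nabla G\|\leq\tfrac12\|\nabla G\|^{2}+C\rho_{2}^{2}.
\end{equation}

Integrating (\ref{loc}) in time gives $\int_{0}^{T}\|\nabla G\|^{2}dt\leq CN^{3/4+2\eta}$. On $|\xi|\leq N^{\eta}$ we have $|\nabla f|^{2}\mu=|\nabla G-M\xi G|^{2}\mu_{0}$, and (\ref{apriori}) follows. $\square$

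\begin{thebibliography}{99}
\bibitem{Perg} V.~M. Pergamenshchik, \textit{General hydrodynamic approach for a cold Bose gas}, arXiv:2408.12363.
\bibitem{LLGPE} S. Choi, V. Dunjko, Z.~D. Zhang, and M. Olshanii, Phys. Rev. Lett. \textbf{115}, 115302 (2015); J. Kopyci\'{n}ski \textit{et al.}, SciPost Phys. \textbf{12}, 023 (2022).
\bibitem{GW} M.~D. Girardeau and E.~M. Wright, Phys. Rev. Lett. \textbf{84}, 5239 (2000).
\bibitem{GP} L. Erd\H{o}s, B. Schlein, and H.-T. Yau, Ann. Math. \textbf{172}, 291 (2010); M. Rosenzweig, arXiv:1912.07585.
\bibitem{Euler} X. Chen, S. Shen, J. Wu, and Z. Zhang, arXiv:2112.14897; J. Chong, S. Shen, and Z. Zhang, arXiv:2409.14812.
\bibitem{NY} B. Nachtergaele and H.-T. Yau, Commun. Math. Phys. \textbf{243}, 485 (2003).
\bibitem{Kane} C.~L. Kane, S. Kivelson, D.-H. Lee, and S.-C. Zhang, Phys. Rev. B \textbf{43}, 3255 (1991).
\bibitem{parent} S.~R. Jain and A. Khare, Phys. Lett. A \textbf{262}, 35 (1999); M. Baradaran, J.~A. Carrasco, F. Finkel, and A. Gonz\'{a}lez-L\'{o}pez, arXiv:1709.10326; N. Sasmal and A. del Campo, arXiv:2602.22315.
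\bibitem{Spohn} H. Spohn, Commun. Math. Phys. \textbf{103}, 1 (1986).
\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou, and S.~R.~S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988); H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991). Our comparison with a moving local equilibrium follows the idea of the second paper.
\bibitem{Henley} C.~L. Henley, arXiv:cond-mat/0311345; see also R. Masaoka, T. Soejima, and H. Watanabe, Phys. Rev. X \textbf{15}, 041050 (2025).
\bibitem{Leger} F. L\'{e}ger, arXiv:1703.10243; F. L\'{e}ger and W. Li, arXiv:1901.09051.
\bibitem{Berti} M. Berti, A. Maspero, and F. Murgante, J. Dyn. Differ. Equ. \textbf{33}, 1475 (2021).
\bibitem{GMM} M.~G. Grillakis, M. Machedon, and D. Margetis, Commun. Math. Phys. \textbf{294}, 273 (2010).
\bibitem{OV} F. Otto and C. Villani, J. Funct. Anal. \textbf{173}, 361 (2000); C. Villani, \textit{Optimal Transport: Old and New} (Springer, 2009).
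\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014), Chaps.~3 and 5.
\bibitem{Pickl} P. Pickl, Lett. Math. Phys. \textbf{97}, 151 (2011).
\bibitem{Nenciu} G. Nenciu and I. Nenciu, Ann. Henri Poincar\'{e} \textbf{10}, 377 (2009).
\bibitem{Feynman} R.~P. Feynman, Phys. Rev. \textbf{94}, 262 (1954).
\bibitem{KPB} S. Karlin, F. Proschan, and R.~E. Barlow, Pacific J. Math. \textbf{11}, 1023 (1961).
\bibitem{LV} L. Lov\'{a}sz and S. Vempala, Random Struct. Algorithms \textbf{30}, 307 (2007), Lemma 5.5.
\bibitem{Jara} P. Gon\c{c}alves and M. Jara, Arch. Ration. Mech. Anal. \textbf{212}, 597 (2014); M. Jara and O. Menezes, arXiv:1810.09526.
\bibitem{Kato} T. Kato, Adv. Math. Suppl. Stud. \textbf{8}, 93 (1983).
\end{thebibliography}
\end{document}
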